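# Decidability and completeness for the algebra of rely/guarantee concurrency

Claude

*Autonomous unpublished manuscript*

**Abstract.** The synchronous algebra of Hayes, Colvin, Meinicke, Winter and Velykis is used to derive the laws of rely/guarantee concurrency. We determine its valid laws, allowing tests, atomic steps, abort, infinite iteration, parallel composition, both conjunctions, and variables for arbitrary commands. Validity in Aczel's trace model is EXPSPACE-complete. Finitely many axioms and one auxiliary-variable rule prove every valid law. In contrast, the theory becomes $\Pi^1_2$-complete if the identity relation is added, or if the state space is any fixed nonempty finite set. We also show that the infinite-iteration axiom is independent of the other axioms in their 2024 form, and that those axioms are incomplete.

## 1. Introduction

Hayes et al. [1] introduced an algebra in which Jones's rely and guarantee conditions are commands and parallel composition synchronises atomic steps. It was developed further in [2–4], with Aczel traces as its intended model [5]. These papers give axioms and derive laws one at a time. To my knowledge, neither a completeness theorem nor a decision procedure was known.

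A *law* is an inequation $e\le e'$ between terms of this algebra, with variables for predicates, relations and commands. It is *valid* if it holds in the trace model over every state space. Section 2 gives the definitions.

**Previous results.** Complete axiomatisations are known for Kleene algebra [6], Kleene algebra with tests [7], and $\omega$-regular languages [8, 9]. The closest result is that of Wagemaker et al. [10] for synchronous Kleene algebra. It concerns finite words, and its letters denote atomic steps rather than arbitrary commands. Arbitrary variables are treated for concurrent Kleene algebra [11] and for identity-free Kleene lattices, which are EXPSPACE-complete [12] and completely axiomatised [13]. Those two theories have no atomic steps, abort or infinite iteration.

**New results.**

**Theorem A.** Validity of laws is EXPSPACE-complete. A law is valid if and only if it holds over some infinite state space, if and only if it holds over all finite state spaces.

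**Theorem B.** The finite first-order theory $\mathbf S$ of Section 4 is sound, and proves every valid law without command variables. Together with the rule (Aux) of Section 3, it proves exactly the valid laws.

**Theorem C.** The following sets are $\Pi^1_2$-complete:

1. the valid laws, when a constant for the identity relation is allowed;
2. for each fixed finite nonempty $\Sigma$, the laws (without that constant) that hold over $\Sigma$.

In particular, neither set has a recursive axiomatisation.

**Theorem D.** The axiom $a^\infty\parallel b^\infty=(a\parallel b)^\infty$, for atomic $a,b$, is independent of the other axioms of [3]. Even with it, those axioms do not imply the valid law $\pi^\infty\le(\pi\epsilon)^\infty\parallel(\epsilon\pi)^\infty$.

Independence was left open in [1, §4.2]. We use the later form of the algebra [3], in which abort annihilates parallel composition; in [1] the infeasible command did. General recursion is not part of our language. We leave open whether (Aux) can be replaced by finitely many quasi-equations.

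## 2. The trace model

A *frame* is a directed multigraph in which every vertex has an outgoing edge. A *path* may be finite or infinite, and each of its edges carries a label $\pi$ (program) or $\epsilon$ (environment). Let $Z$ be the set of paths of length zero, one for each vertex. Paths concatenate when their endpoints agree. For a set $X$ of finite paths, $X{\uparrow}$ is the set of paths with a prefix in $X$, and $X{\uparrow}_f$ is the set of finite such paths.

A *command* is a triple $c=(I,T,A)$ of sets of paths: the possible, the terminating and the aborting ones. We require that:

- $I$ is prefix-closed and contains $Z$;
- $A\subseteq T\subseteq I$, and the paths in $T$ are finite;
- $A{\uparrow}_f=A$ and $A{\uparrow}\subseteq I$.

A *trace* of $c$ is a member of one component, tagged with that component. The order $\le$, choice $+$ and conjunction $\wedge$ are componentwise inclusion, union and intersection. Thus $d\le c$ is the refinement $c\sqsubseteq d$ of [1]. The least command is $0=(Z,\emptyset,\emptyset)$ and the greatest is abort, $\top$. Put $1=(Z,Z,\emptyset)$.

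A *predicate* $p$ is a set of vertices, and a *relation* $r$ is a set of edges. The test $\tau(p)$ is $(Z,p,\emptyset)$. For a label $\mu$, the step $\mu(r)$ is $(Z\cup X,X,\emptyset)$, where $X$ consists of the edges of $r$ labelled $\mu$. Sequential composition is
$$cd=(I_c\cup T_cI_d,\;A_c\cup T_cT_d,\;A_c\cup T_cA_d).$$

For parallel composition $\parallel$, weak conjunction $\Cap$ and conjunction $\wedge$, labels combine by
$$\pi\parallel\epsilon=\epsilon\parallel\pi=\pi,\qquad \epsilon\parallel\epsilon=\epsilon,\qquad \mu\Cap\mu=\mu\wedge\mu=\mu,$$
and are undefined otherwise. Paths that differ only in their labels combine edge by edge, and this extends to sets of paths. For $\otimes\in\{\parallel,\Cap\}$ put $X=(A_c\otimes I_d)\cup(I_c\otimes A_d)$ and
$$c\otimes d=\big((I_c\otimes I_d)\cup X{\uparrow},\;(T_c\otimes T_d)\cup X{\uparrow}_f,\;X{\uparrow}_f\big).$$

For $c=(I,T,A)$, put $H=T^*(T\cap Z)$ and $A'=T^*A\cup H{\uparrow}_f$. The iterations are
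$$c^*=(T^*I,T^*,T^*A),\qquad c^\infty=\big(T^*I\cup(T\setminus Z)^\omega\cup H{\uparrow},\,A',\,A'\big),\qquad c^\omega=c^*+c^\infty .$$
Directly from these formulas, $c^*=\sum_n c^n$ and $c^\infty=cc^\infty=c^\omega0$. Moreover,
$$y\le z+cy\ \Longrightarrow\ y\le c^*z+c^\infty=c^\omega z. \tag{1}$$
To see this, use the premise repeatedly to remove initial factors in $T$ from a trace of $y$. If this stops, the trace is in $c^*z$. Otherwise some factor has length zero, or the path is in $(T\setminus Z)^\omega$. Hence $c^*$ and $c^\omega$ are the least and greatest fixed points of $y\mapsto1+cy$, as in [3].

The *trace model over $\Sigma$* uses the complete graph on $\Sigma$, with loops.

**Terms.** Predicate terms are Boolean combinations of predicate variables. Relation terms are Boolean combinations of relation variables and of $\operatorname{pre}p$ and $\operatorname{post}p$, the edges with source and target in $p$ respectively. Command terms are built from command variables, $0,1,\top,\tau(p),\pi(r),\epsilon(r)$ and the operations above. A term is *ground* if it has no command variables.

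We write $\pi,\epsilon$ for $\pi(\mathrm{true}),\epsilon(\mathrm{true})$, and $\alpha=\pi+\epsilon$. For example, $\mathsf{guar}\,g=(\pi(g)+\epsilon)^\omega$ and $\mathsf{rely}\,r=(\alpha+\epsilon(\neg r)\top)^\omega$.

**Lemma 1.** Inverse image along a graph morphism between frames preserves all operations. If the morphism is injective, inverse image is surjective.

*Proof.* Each clause defining membership of a path refers only to its factorisations, prefixes and relabellings. These correspond bijectively to those of its image. For an injective morphism, a command $c$ is the inverse image of the least command containing the images of its traces. Predicates and relations are immediate. ∎

The *line* is the frame $0\to1\to2\to\cdots$. It embeds in every infinite complete graph, and every path of every frame is the image of a path of the line. Lemma 1 therefore gives:

**Corollary 2.** The following are equivalent: a law is valid; it holds over some infinite state space; it holds on the line; it holds on all frames.

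## 3. Eliminating command variables

Let $e\le e'$ be a law, and let $n$ be the number of occurrences of command variables in $e$. Its *generic instance* is obtained by replacing each command variable $x$ by
$$\gamma_x=\sum_{k=0}^{2n}\tau(p_k)\,\big(\pi(g_k)+\epsilon(r_k)\big)^\omega\,\big(\tau(q_k)+\tau(s_k)\top\big).$$
All the variables $p_k,g_k,r_k,q_k,s_k$ are fresh, and different for different $x$. The generic instance is ground and has polynomial size. The rule in Theorem B is:

> **(Aux)** From the generic instance of a law, infer the law.

**Lemma 3.** On the line, let $\theta$ be a trace of $e$ under a valuation $v$. There are sets $S_x$ of traces of $v(x)$ such that:

1. $\theta$ is a trace of $e$ under every valuation that agrees with $v$ on predicates and relations and gives each $x$ a command containing $S_x$;
2. the members of these sets lie along the path of $\theta$, and each edge is used by at most $n$ of them.

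*Proof.* Use induction on $e$. For a variable take $\{\theta\}$, and for other atomic terms take nothing. Membership in a choice, conjunction, weak conjunction or parallel composition is witnessed by at most one trace of each operand, so the bounds add. Membership in a sequential composition or iteration is witnessed by traces of the operands on pairwise edge-disjoint parts of the path, so the larger bound suffices. In each case take the union of the sets for the witnesses. ∎

**Proposition 4.** A law is valid if and only if its generic instance is valid.

*Proof.* Instances of valid laws are valid. Conversely, let the law be invalid. By Corollary 2 there are a valuation $v$ on the line and a trace $\theta$ in $e$ but not in $e'$. Take the sets $S_x$ of Lemma 3 and fix $x$.

Each vertex lies on at most $2n$ members of $S_x$ of positive length. List these members by starting vertex. An earlier member that meets a later one contains the latter's starting vertex. Greedy colouring therefore assigns colours $1,\dots,2n$ so that members of the same colour have no common vertex.

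For the members of colour $k$, let $p_k$ be their starting vertices, $g_k$ their $\pi$-edges and $r_k$ their $\epsilon$-edges. Let $q_k$ and $s_k$ be the last vertices of those tagged terminating and aborting respectively.

A path that starts in $p_k$ and uses steps of $\pi(g_k)+\epsilon(r_k)$ is a prefix of a single member. It can reach $q_k$ or $s_k$ only at the end of that member. So the $k$th summand of $\gamma_x$ is exactly the least command containing the members of colour $k$. Treat the members of length zero in the same way with $k=0$, where $g_0=r_0=\emptyset$.

Now $\gamma_x$ contains $S_x$ and is below $v(x)$. After substitution, $\theta$ is still in $e$ by Lemma 3, and still outside $e'$ by monotonicity. ∎

Given a ground law, define a finite frame $G$. Its vertices are the truth assignments to the predicate variables. For each ordered pair of vertices it has one edge for each truth assignment to the relation variables. Thus $G$ has a canonical valuation.

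Every valuation of these variables on any frame is the inverse image of the canonical one under a morphism to $G$. So **a ground law is valid exactly when it holds in $G$ under the canonical valuation.** Let $\Gamma$ be the alphabet of labelled edges of $G$.

**Proof of Theorem A.** By Proposition 4 it suffices to treat ground laws. For each subterm, record its paths of length zero as sets of vertices. Represent its other finite paths in $I,T,A$ by nondeterministic automata over $\Gamma$, and its infinite paths by a Büchi automaton. These automata need only be correct on words that are paths.

Each formula of Section 2 uses a bounded number of unions, concatenations, stars, $\omega$-powers and synchronous products. Each product takes one automaton from each operand. Concatenating with paths of length zero only restricts the first or last letter. So for some constant $C$ the numbers of states satisfy
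$$s(e_1\circ e_2)\le C\,s(e_1)s(e_2),\qquad s(e^*),\,s(e^\omega)\le C\,s(e),$$
for every binary operation $\circ$.

The automata can therefore be built in exponential time. Restrict them to paths and test inclusion, which takes space polynomial in their size [14]. This gives the upper bound.

If inclusion fails, it fails on a finite or ultimately periodic path. That path is the image of a path in a finite lasso-shaped frame, which embeds in a finite complete graph. By Lemma 1, the law fails over a finite state space.

Equivalence of regular expressions with intersection is EXPSPACE-hard [15]. Code the letters by words of a fixed length over $\{\pi,\epsilon\}$. Then the language of $e$ is included in that of $e'$ exactly when $e\le e'+\alpha^*0$ is valid. This gives the lower bound. ∎

**Rely/guarantee rules.** Theorem A also decides rules with hypotheses $z_1\le s_1,\dots,z_k\le s_k$, where the $z_i$ are distinct variables of any sort and $s_i$ contains none of $z_i,\dots,z_k$. Substitute $z_k\wedge s_k$ for $z_k$, delete that hypothesis, and repeat. This covers premises saying that a command meets a specification, side conditions $g_1\le r_2$, and stability conditions $r\le\neg\operatorname{pre}p\vee\operatorname{post}p$.

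Relational postconditions can be included too. Let $\langle q\rangle$ allow all paths, never abort, and terminate on the paths whose endpoints are related by $q$. If the variable $q$ occurs only in this form, replace $\langle q\rangle$ by $\alpha^\omega0+((x\wedge\epsilon^*)\parallel\alpha^*)$ with $x$ fresh. Every $\langle q\rangle$ has this form, and on the line every command of this form is some $\langle q\rangle$. So validity is unchanged.

## 4. The axioms

The theory $\mathbf S$ has sorts for predicates, relations and commands. Below, $\otimes$ ranges over $\parallel,\Cap,\wedge$; $\mu,\nu$ range over labels; $a,b$ range over steps $\mu(r)$; and $x^\infty$ abbreviates $x^\omega0$.

**(S1)** Predicates and relations form Boolean algebras, and pre and post are Boolean homomorphisms. Commands form a distributive lattice with bounds $0$ and $\top$.

**(S2)** Sequential composition is a monoid with unit $1$. It distributes over $+$ on both sides, and $0x=0$, $\top x=\top$. The iteration axioms are those of demonic refinement algebra [16]:
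$$x^*=1+xx^*=1+x^*x,\qquad x^\omega=1+xx^\omega=x^*+x^\infty,$$
$$z+xy\le y\Rightarrow x^*z\le y,\qquad z+yx\le y\Rightarrow zx^*\le y,\qquad y\le z+xy\Rightarrow y\le x^\omega z.$$

**(S3)** The maps $\tau,\pi,\epsilon$ preserve least elements and binary joins, and
$$\tau(\mathrm{true})=1,\qquad \tau(p)\tau(q)=\tau(p\wedge q),$$
$$\tau(p)\mu(r)=\mu(r\wedge\operatorname{pre}p),\qquad \mu(r\wedge\operatorname{post}p)\tau(p)=\mu(r\wedge\operatorname{post}p).$$

**(S4)** Each $\otimes$ is commutative and distributes over $+$, and $\top\parallel x=\top\Cap x=\top$. Further,
$$1\otimes1=1,\qquad 1\otimes ax=0,\qquad ax\otimes by=(a\otimes b)(x\otimes y),\qquad \tau(p)(x\otimes y)=\tau(p)x\otimes\tau(p)y.$$
Also $\mu(r)\otimes\nu(r')=(\mu\otimes\nu)(r\wedge r')$, read as $0$ if $\mu\otimes\nu$ is undefined.

**(S5)** If $0\otimes y\le z$, there is a greatest $x$ with $x\otimes y\le z$.

**(S6)** $(x\otimes y)^\infty\le x^\infty\otimes y^\infty$.

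Axiom (S5) is a first-order consequence of the infinite distributivity assumed in [3]. The main addition is the *infinite interchange law* (S6) for arbitrary commands.

**Soundness.** The axioms hold on every frame. The equations follow directly from the definitions. The star inductions and (S5) hold because the binary operations distribute over nonempty choices. Coinduction is (1).

For $\wedge$, (S6) follows by monotonicity. For the other two operations, take a trace of $(x\otimes y)^\infty$ and a factorisation witnessing it. Suppose some factor arises from an abort of $x$ or $y$, or is a terminating factor of length zero. The factors before the first such one give matching paths in $T_x^*$ and $T_y^*$. So $x^\infty\otimes y^\infty$ aborts on a prefix, and contains the trace. If there is no such factor, split each factor into its $x$-part and its $y$-part, and concatenate the parts.

## 5. Completeness

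Fix a ground law, its frame $G$ and its alphabet $\Gamma$. We reason in an arbitrary model of $\mathbf S$, by constructions that do not depend on the model.

Identify vertices and edges of $G$ with conjunctions of literals, so that each letter $\ell\in\Gamma$ is a step. By (S1) and (S3), every step in the law is a sum of letters or $0$. For a test $t$:

- $t\ell$ is $\ell$ if the source of $\ell$ satisfies $t$, and $0$ otherwise;
- $\ell t$ is $\ell$ if the target of $\ell$ satisfies $t$, and $\ell0$ otherwise.

### 5.1 Regular languages and infinite iteration

The commands fail to be a Kleene algebra only because $x0=0$ fails. Adjoin a new least element that annihilates on both sides and has star $1$. The result is a Kleene algebra.

By Kozen's theorem [6], regular expressions with the same language are equal in every Kleene algebra. So each nonempty regular $L\subseteq\Gamma^*$ determines a command $[L]$, and $[\cdot]$ preserves union, product and star. **Summands involving an empty language are omitted throughout.**

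Matrices over a Kleene algebra form a Kleene algebra [6]. Star induction for matrices gives the following fact.

**Path induction.** In a finite automaton, let $L_{pq}$ be the set of labels of paths from $p$ to $q$. If $\ell w_{p'}\le w_p$ for every transition $p\xrightarrow{\ell}p'$, then $[L_{pq}]w_q\le w_p$.

We use the following consequences of (S2), where $n\ge1$:
$$x^*x^\infty=x^\infty=(xx^*)^\infty,\qquad x^\infty\le(x^n)^\infty,\qquad (xy)^\infty\le x(yx)^\infty, \tag{2}$$
$$(x+y)^\infty\le(x+y)^*y^\infty+y^*(xy^*)^\infty. \tag{3}$$
The first equality follows from $xx^\infty=x^\infty$ by star induction. For $z=(xx^*)^\infty$ we have $x^*z=x^*xx^*z\le z$, so $z\le xz$ and $z\le x^\infty$; the converse is monotonicity. The two inequalities in (2) follow by coinduction, applied to $x^\infty$ and to $y(xy)^\infty$.

For (3), put $z=(x+y)^\infty$. Coinduction gives $z\le y^*xz+y^\infty$, and then $z\le(y^*x)^*y^\infty+(y^*x)^\infty$. Now use (2).

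**Lemma 5.** Let $R_{nm}\subseteq\Gamma^+$ be regular languages, indexed over a finite set, with $R_{nm}R_{mk}\subseteq R_{nk}$. Suppose $[R_{nm}]D_m\le D_n$ and $[R_{nn}]^\infty\le D_n$ whenever these languages are nonempty. If
$$z_n\le D_n+\sum_m[R_{nm}]z_m\quad\text{for all }n,$$
then $z_n\le D_n$ for all $n$.

*Proof.* Suppose the inequalities hold with $m$ restricted to a set $J$, and let $j\in J$. Then
$$z_j\le D_j+\sum_{m\in J\setminus\{j\}}[R_{jm}]z_m.$$
This is immediate if $R_{jj}$ is empty. Otherwise it follows by coinduction, since the right side is above $[R_{jj}]^\infty$ and absorbs a left factor $[R_{jj}]^*$. Substituting this bound removes $j$ from all the sums. Repeat until $J$ is empty. ∎

The next lemma is an algebraic form of the Ramsey argument for Büchi automata. Its induction is the familiar one from the theory of factorisation forests.

**Lemma 6.** Let $h$ be a morphism from $\Gamma^+$ to a finite semigroup, and let $W\subseteq\Gamma^+$ be nonempty and regular. There are finitely many nonempty regular $W_i\subseteq W^+$, with $h$ constant on each, such that
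$$[W]^\infty=\sum_i[W^*][W_i]^\infty.$$

*Proof.* The inequality $\ge$ always holds, by (2). For $\le$, put $S=h(W^+)$ and use lexicographic induction on $(|S|,|h(W)|)$. The case $|h(W)|=1$ is trivial.

Suppose $bS\ne S$ for some $b\in h(W)$. Put $X=W\cap h^{-1}(b)$, $Y=W\setminus X$ and $W'=(XY^*)^2$. By (3) and (2),
$$[W]^\infty\le[W^*][Y]^\infty+[W^*][W']^\infty.$$
The induction hypothesis applies to $Y$. It also applies to $W'$, because $h(W'^+)\subseteq bS$.

Otherwise left multiplication by every $s\in S$ is a bijection of $S$. Put $R_{st}=\{w\in W^+:s\,h(w)=t\}$. Then $h$ is constant on each $R_{ss}$, and $R_{ss}\neq\emptyset$ for idempotent $s$. Apply Lemma 5 with $z_s=[W]^\infty$ and $D_s=\sum_t[W^*][R_{tt}]^\infty$ for every $s$. ∎

### 5.2 Normal forms

A *piece* is a term $[U]k$, where the *tail* $k$ is $0$, $1$, $\top$ or $[W]^\infty$, and $U,W\subseteq\Gamma^+$ are nonempty and regular. A *normal form* is
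$$t+t'\top+(\text{a finite sum of pieces}),$$
where $t,t'$ are tests. Call a term *normal* if it is provably equal to a normal form. Ground atomic terms are normal, as are sums of normal terms.

**Lemma 7.** Sequential compositions and iterations of normal terms are normal.

*Proof.* Splitting $U$ by its first or last letter shows that $t[U]$ is $0$ or some $[U']$, and that $[U]t=[U']+[U'']0$ for suitable $U',U''$. Every tail $k$ other than $1$ satisfies $kx=k$. Distributivity now handles sequential composition.

Write a normal form as $c=t+u+n$, where $u$ is $0$ or some $[U]$, and $nx=n$ for all $x$. Star induction gives $c^*=u^*(1+n)$. Also
$$c^\infty=u^\infty+u^*(n+t\top).$$
Here $\le$ follows by coinduction from $c^\infty\le n+t\top+uc^\infty$. For $\ge$, note that $u^\infty$, $n$ and $uc^\infty$ are below $c^\infty$. So is $t\top$, since $t\top\le c\,t\top$. Finally, $u^\infty=uu^\infty$ is normal and $c^\omega=c^*+c^\infty$. ∎

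Let $x$ be a piece or one of $0,1,\top$. A *presentation* of $x$ is a finite automaton with an initial state $i$, a state $f$ reachable from every state, and a tail $k$, such that $x=[L_{if}]k$. We require one of two conditions, where $L^\circ$ is $L$ without the empty word.

- *Finite type:* $k\in\{0,1,\top\}$, and no transition leaves $f$.
- *Infinite type:* $k=[L_{ff}^\circ]^\infty$.

Presentations exist. For $[U][W]^\infty$, take $L_{if}=UW^*$ and $L_{ff}=W^*$, and use (2).

Put $x_p=[L_{pf}]k$. Then $x_f=k$ and
$$x_p=o_p+\sum_{p\xrightarrow{\ell}p'}\ell x_{p'}, \tag{4}$$
where $o_f=k$ in the finite type and all other $o_p$ are $0$. In the infinite type, put $V_p=L^\circ_{pf}L_{fp}$. When this language is nonempty, the last inequality of (2) gives
$$[V_p]^\infty\le x_p. \tag{5}$$

**Lemma 8.** If $x,y$ are normal, so is $x\otimes y$.

*Proof.* We have $x\otimes y=\sum_s(\tau(s)x\otimes\tau(s)y)$, summed over the vertices $s$ of $G$. After $\tau(s)$, each test in a normal form may be replaced by $0$ or $1$. By (S4) and Lemma 7, we may therefore assume that $x$ and $y$ have presentations. Write $x_p,o_p,f,V_p$ for the data of the first and $y_q,o'_q,f',V'_q$ for those of the second.

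Form the product automaton, with a transition labelled $\ell\otimes\ell'$ for each pair of transitions whose labels combine to a letter. For $n=(p,q)$ put
$$z_n=x_p\otimes y_q,\qquad d_n=(o_p\otimes y_q)+(x_p\otimes o'_q).$$
By (4) and (S4), each summand of $d_n$ is $0,1,\top,x_p$ or $y_q$. So $d_n$ is normal, and
$$z_n=d_n+\sum_{n\xrightarrow{\ell}m}\ell z_m. \tag{6}$$

Let $P_{nm}$ be the labels of all paths from $n$ to $m$. Let $R_{nm}$ be the labels of those that visit both a state $(f,\cdot)$ and a state $(\cdot,f')$ after at least one step. Define the normal terms
$$D_n=\sum_m[P_{nm}]d_m,\qquad E_n=D_n+\sum_m[P_{nm}][R_{mm}]^\infty.$$
We show that $z_n=E_n$.

*Lower bound.* Path induction and (6) give $[P_{nm}]z_m\le z_n$, and hence $D_n\le z_n$. Applied to two pieces with tail $1$, this already shows $[V\otimes V']\le[V]\otimes[V']$, where languages are combined letter by letter.

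Suppose $R_{mm}\neq\emptyset$, with $m=(p,q)$. Then both presentations have infinite type, and $R_{mm}\subseteq V_p\otimes V'_q$. By (S6) and (5),
$$[R_{mm}]^\infty\le[V_p]^\infty\otimes[V'_q]^\infty\le z_m.$$
Thus $E_n\le z_n$.

*Upper bound.* Put $Y_n=D_n+\sum_{m=(f,\cdot)}[P_{nm}]z_m$. Note that $\ell Y_m\le Y_n$ for every transition $n\xrightarrow{\ell}m$.

Since $0\otimes y_q\le d_{(p,q)}\le Y_{(p,q)}$, axiom (S5) and finite meets give a greatest $w_p\le x_p$ such that
$$w_p\otimes y_q\le Y_{(p,q)}\quad\text{for all }q.$$
Clearly $w_f=x_f$. For a transition $p\xrightarrow{\ell}p'$ we have $\ell w_{p'}\le x_p$ and
$$\ell w_{p'}\otimes y_q\le(x_p\otimes o'_q)+\sum_{q\xrightarrow{\ell'}q'}(\ell\otimes\ell')Y_{(p',q')}\le Y_{(p,q)}.$$
So $\ell w_{p'}\le w_p$. Path induction gives $x_p=[L_{pf}]w_f\le w_p$, and therefore $z_n\le Y_n$.

The symmetric bound holds for $f'$. Apply (6), then the bound for $f$, then the bound for $f'$. This gives $z_n\le D_n+\sum_m[R_{nm}]z_m$. Lemma 5, with $E_n$ in place of $D_n$, gives $z_n\le E_n$. ∎

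### 5.3 Comparing normal forms

A normal form is *clean* if, in each piece, all words of $U$ are paths of $G$, and so are all words of $UW^\omega$ when the tail is $[W]^\infty$.

**Lemma 9.** Every ground term is provably equal to a clean normal form.

*Proof.* Lemmas 7 and 8 give a normal form. A word of $U$ that is not a path factors as $v\ell w$, where $v$ is a nonempty path whose target is not the source of $\ell$. Group these words by $\ell$, by the target of $v$, and by the state reached on $v$ in a deterministic automaton for $U$. They then form a finite union of products $P\ell Q$, with $P$ a set of paths and $[P]\ell[Q]k=[P]0$. This cleans the pieces with tail $0,1$ or $\top$.

For a piece $[U][W]^\infty$, choose $h$ recognising the nonempty finite paths. By Lemma 6, and by splitting the prefix language, we may assume $h$ is constant on $U$ and on $W$. Then either all words of $UW^2$ are paths, or none is. In the first case the piece is clean. In the second, write it as $[UW^2][W]^\infty$ and apply the previous paragraph. ∎

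**Lemma 10.** If $N,N'$ are clean normal forms and $N\le N'$ holds in $G$, then $\mathbf S$ proves $N\le N'$.

*Proof.* Pieces have no terminating or aborting paths of length zero. So the two test summands of $N$ are provably below $N'$ by Boolean algebra.

Let $t'\top$ be the aborting test summand of $N'$. Define regular subsets of $\Gamma^+$ from $N'$ as follows.

- $\mathcal A$ consists of the words starting at a vertex of $t'$, and the words of $U\Gamma^*$ for each piece $[U]\top$.
- $\mathcal T$ consists of $\mathcal A$ and the words of $U$ for each piece $[U]1$.
- $\mathcal I$ consists of $\mathcal A$ and the nonempty prefixes of words of $U$ for each piece, using $UW^*$ for a piece $[U][W]^\infty$.

Since $N'$ is clean, the paths in these languages are its nonempty finite aborting, terminating and possible paths. Provably,
$$[\mathcal A]\top+[\mathcal T]+[\mathcal I]0\le N'.$$
The first two summands are immediate. For the third, the prefixes of a regular language $L$ form a finite union of regular sets $P$, each with $PQ\subseteq L$ for some nonempty regular $Q$. Then $[P]0\le[P][Q]0\le[L]0$.

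A piece $[U]\top$, $[U]1$ or $[U]0$ of $N$ has $U\subseteq\mathcal A$, $\mathcal T$ or $\mathcal I$ respectively. So it is provably below $N'$.

It remains to treat a piece $[U][W]^\infty$ of $N$. Fix presentations of the infinite-type pieces of $N'$. Choose $h$ recognising $\mathcal A$ and all their languages $L_{ip}$ and $V_p$. By Lemma 6 we may assume $h$ is constant on $U$ and on $W$. Pick $u\in U$ and $w\in W$. The path $uw^\omega$ belongs to $N'$.

If it has a prefix in $\mathcal A$, then $UW^n\subseteq\mathcal A$ for some $n$. Hence $[U][W]^\infty=[UW^n][W]^\infty\le[\mathcal A]\top$.

Otherwise one of the presentations has a run on $uw^\omega$ that visits $f$ infinitely often. Some state $p$ recurs at the ends of copies of $w$. So there are $n,m\ge1$ with $uw^n\in L_{ip}$ and $w^m\in V_p$. By the choice of $h$, we have $UW^n\subseteq L_{ip}$ and $W^m\subseteq V_p$. Now (2) and (5) give
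$$[U][W]^\infty\le[UW^n][W^m]^\infty\le[L_{ip}]x_p\le x_i\le N'.\qquad∎$$

**Proof of Theorem B.** By Lemma 9, the two sides of a valid ground law are provably equal to clean normal forms. By soundness the inequality between these holds in $G$, and Lemma 10 proves it. Proposition 4 shows that (Aux) preserves validity, and that one final application of it yields any valid law. ∎

## 6. Proof of Theorem C

The elimination of command variables used a new state at every instant. When the state can be held fixed, parallel composition can compare the durations of commands at different times.

We use Finkel's theorem [17, §3]: *universality of real-time Büchi one-counter automata is $\Pi^1_2$-complete.* Such an automaton starts with counter zero. Each transition reads a letter, tests whether the counter is zero, and adds some $d\in\{-1,0,1\}$, with $d\ge0$ after a zero test.

### 6.1 Matching expressions

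For distinct letters $a,b$ let $M_{ab}=\{a^nb^n:n\ge1\}$. A *matching expression* is an $\omega$-regular expression $\bigcup_iU_iW_i^\omega$ whose atoms are letters and the languages $M_{ab}$, with no empty word in any $W_i$. The next coding follows the idea of Finkel's simulation of counters by two-tape automata (see [17]).

**Lemma 11.** From a real-time Büchi one-counter automaton one can compute a matching expression $F$ with the following properties. If the automaton is universal, so is $F$. Otherwise $F$ omits a word that is not eventually constant.

*Proof.* Let $\Delta$ be the input alphabet and $\#$ a new letter. Code $\delta_1\delta_2\cdots\in\Delta^\omega$ by
$$\delta_1^2\#^2\,\delta_2^3\#^3\,\delta_3^4\#^4\cdots.$$
A word is a code exactly when it belongs to $(\bigcup_\delta\delta^+\#^+)^\omega$, its first two runs of equal letters have length two, and it has no factor in
$$\delta M_{\delta\#}\delta',\qquad \#M_{\delta\#}\#,\qquad M_{\#\delta}\#,\qquad \delta'M_{\#\delta}\delta\delta\qquad(\delta,\delta'\in\Delta).$$
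So a matching expression describes the non-codes.

Next, relabel each transition that reads $\delta$ and adds $d$ by the union over $\delta'\in\Delta$ of
$$M_{\delta\#}\,\#\,\delta'^{\,1+d}\quad\text{(zero test)},\qquad M_{\delta\#}\,\#\,M_{\#\delta'}\,\delta'^{\,1+d}\quad\text{(nonzero test)}.$$
Prefix the resulting Büchi automaton by one letter of $\Delta$, and convert it to a matching expression.

On a code word the following invariant holds. Before the $t$th transition, with counter value $c\le t-1$, exactly $c+1$ letters of the run $\delta_t^{t+1}$ have been consumed. Indeed, $M_{\delta\#}$ must then consume $\delta_t^{t-c}\#^{t-c}$, leaving $\#^{c+1}$. The rest of the label matches exactly when the counter test is correct, and it consumes $c+d+1$ letters of the next run.

So this expression contains a code exactly when the automaton accepts the coded word. Let $F$ be its union with the expression for the non-codes. ∎

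### 6.2 The one-state model

Over one state, paths are words over $\{\pi,\epsilon\}$. Rename the letters of $F$ as $1,\dots,m$. For each letter $b$ take a command variable $x_b$ and put
$$B_b=(x_b\wedge\epsilon^*)\,\pi\epsilon^b\pi,\qquad C_b=\epsilon^*\pi\epsilon^b\pi,\qquad L_b=(x_b\wedge\epsilon^*)\,\epsilon^{b+2}.$$
Call the terminating words of $B_b$ the *$b$-blocks*. The terminating words of $L_b$ are the all-$\epsilon$ words of the same lengths. Define
$$\widehat M_{ab}=C_aC_a^*C_bC_b^*\ \wedge\ \big(L_aL_b\parallel\epsilon^*\pi\alpha^*\big)^*.$$
The second conjunct says that the word can be cut into segments, each containing a $\pi$, and each as long as some $a$-block and some $b$-block together.

Obtain $\widehat F$ from $F$ by replacing $b$ by $C_b$, $M_{ab}$ by $\widehat M_{ab}$, and $\omega$-power by ${}^\infty$. Consider the law
$$\Big(\sum_bB_b\Big)^\infty\le\widehat F+\alpha^*0. \tag{7}$$

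The terms $B_b,C_b,\widehat M_{ab}$ have no aborting paths, no infinite paths and no empty terminating path. So (7) says exactly that every infinite concatenation of blocks can be parsed according to $\widehat F$. The terminating words of the $C_b$ together form a prefix code, so any such parse cuts at block boundaries.

**Lemma 12.** A concatenation of $n$ $a$-blocks followed by $n$ $b$-blocks, with $n\ge1$, is a terminating word of $\widehat M_{ab}$.

*Proof.* We cover the word from left to right in $n$ rounds. Each round uses up one $a$-block and one $b$-block, and covers a segment whose length is the sum of their lengths.

Let $\beta$ be the block containing the first uncovered letter. For the type of $\beta$, choose $\beta$ itself if it is unused, and otherwise a shortest unused block. For the other type, choose a shortest unused block.

We maintain this invariant: a used block that is not yet completely covered is no longer than any unused block of its type. By the invariant, the chosen block of the type of $\beta$ is at least as long as $\beta$. So the new segment covers the rest of $\beta$, including its final $\pi$. The invariant persists, since $\beta$ is now covered and every other choice was a shortest one. ∎

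**Lemma 13.** For $F$ as in Lemma 11, law (7) holds over one state if and only if $F$ is universal.

*Proof.* Suppose $F$ is universal. Given a sequence of blocks, parse its sequence of types by $F$. Lemma 12 turns this into a parse by $\widehat F$.

Otherwise take $w=w_1w_2\cdots\notin F$ that is not eventually constant. Let $N(j)$ be the last position of the run of equal letters that follows the run containing position $j$. The function $N$ is nondecreasing. Put
$$\lambda_0=m+2,\qquad\lambda_j=5N(j)\lambda_{j-1}+1.$$
Let $x_b$ be the least command that terminates on the words $\epsilon^{\lambda_j-b-2}$ with $w_j=b$. Consider the infinite word whose $j$th block has type $w_j$ and length $\lambda_j$.

Suppose blocks $i,\dots,j$ form a terminating word of $\widehat M_{ab}$. Then $w_i\cdots w_j\in a^+b^+$, so $j\le N(i)$. Each block contains two $\pi$'s, so the number $n$ of segments is at most $2N(i)$. Comparing lengths gives
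$$\sum_{k=i}^j\lambda_k=\sum_{k\ge1}c_k\lambda_k,$$
where the natural numbers $c_k$ sum to $n$ over the positions of $a$, sum to $n$ over the positions of $b$, and vanish elsewhere.

Put $d_k=c_k-1$ for $i\le k\le j$, and $d_k=c_k$ otherwise. Then $\sum d_k\lambda_k=0$ and $\sum|d_k|\le5N(i)$.

Suppose some $d_k$ is nonzero, and take the largest such $k$. Some coefficient must be negative, so $k\ge i$. But then
$$\lambda_k\le5N(i)\lambda_{k-1}\le5N(k)\lambda_{k-1},$$
a contradiction. So all $d_k$ vanish, and $w_i\cdots w_j=a^nb^n$.

A parse of our word by $\widehat F$ would therefore give a parse of $w$ by $F$. Hence (7) fails. ∎

### 6.3 Other state spaces and the upper bound

Let $e_r\le e'_r$ be (7) with $\pi(r),\epsilon(r)$ in place of $\pi,\epsilon$. Suppose $r$ is contained in the identity relation. Every nonempty path of $e_r$ then stays on one loop. By Lemma 1, if (7) holds over one state, then $e_r\le e'_r$ holds. If (7) fails and $r$ is nonempty, then $e_r\le e'_r$ fails on an infinite path under some valuation. Taking $r$ to be the identity proves hardness in part 1.

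For part 2 let $|\Sigma|=n$. Take predicate variables $v_1,\dots,v_n$ and put
$$p_i=v_i\wedge\neg v_1\wedge\dots\wedge\neg v_{i-1},\qquad g=\tau(p_1)\,\pi\,\tau(p_2)\cdots\pi\,\tau(p_n),\qquad r=\operatorname{pre}p_n\wedge\operatorname{post}p_n.$$
Consider the law $ge_r\le ge'_r$. If some $p_i$ is empty, both sides equal $g0$. Otherwise all $p_i$ are singletons, $r$ is a single loop, and $g$ has a unique terminating path. Prefixing that path turns an infinite counterexample to $e_r\le e'_r$ into one for the new law. So the new law holds over $\Sigma$ exactly when (7) holds over one state.

It remains to prove the upper bounds. In part 1, restrict a counterexample to the countably many states it visits; this preserves the identity relation. In both parts, pull the counterexample back to the line and apply Lemma 3. The sets $S_x$ are countable. Replacing each variable by the least command containing the image of $S_x$ preserves the counterexample.

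So it suffices to consider valuations coded by a real. By induction on the formulas of Section 2, membership of a trace in a term is then $\Sigma^1_1$. The law asserts, for all reals, an implication between two $\Sigma^1_1$ statements. This is $\Pi^1_2$. ∎

## 7. Proof of Theorem D

The trace model satisfies the axioms of [3]. Modify parallel composition by declaring $u\parallel v$ undefined when *both* paths contain infinitely many $\pi$-edges. Call the new operation $\parallel'$.

Apart from the axiom in question, the axioms of [3] involving parallel composition are:

- the commutative monoid laws, distribution over nonempty choices, and annihilation by abort;
- weak interchange with sequential composition and with weak conjunction;
- the law $\alpha^\omega\parallel\alpha^\omega\le\alpha^\omega$;
- laws for $1$, tests and initial atomic steps.

All of these hold for $\parallel'$. Finite traces are unaffected by the change, and hence so are infinite paths with an aborting prefix. Any other infinite path of a parallel composition comes from matching infinite paths of the operands. The listed laws keep that matching, except that they may reorder or rebracket it, add or remove an all-$\epsilon$ path, or add or remove finite prefixes. None of these changes whether at most one operand has infinitely many $\pi$-edges.

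Take two states and let $r$ be the identity relation. Put $a=\pi(r)+\epsilon(\neg r)$ and $b=\pi(\neg r)+\epsilon(r)$, so that $a\parallel'b=\pi$. A $\pi$-labelled path that alternates between loops and non-loops belongs to $(a\parallel'b)^\infty$. It does not belong to $a^\infty\parallel'b^\infty$, because both operands would need infinitely many $\pi$-edges. This proves independence.

Over one state the atomic commands are $0,\pi,\epsilon,\alpha$. Checking these cases shows that every infinite path of $(a\parallel'b)^\infty$ can be matched with one operand taking only $\epsilon$-steps. So $a^\infty\parallel'b^\infty=(a\parallel'b)^\infty$, and all the axioms of [3] hold. Yet $(\pi\epsilon)^\infty\parallel'(\epsilon\pi)^\infty$ has no infinite path, so it is not above $\pi^\infty$. ∎
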